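\documentclass[12pt,prb,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ave}[1]{\langle#1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PV}{\mathrm{PV}\!\!}
\newcommand{\K}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dynamical quantum phase transitions in the axial next-nearest-neighbour Ising chain: stability to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the dynamical quantum phase transitions of the transverse field Ising chain survive weak integrability breaking. The perturbation, of strength $\Delta$, may be a next-nearest-neighbour coupling or any other translation invariant, finite range interaction with spin-flip symmetry. Up to times of order $|\Delta|^{-1/3}$, apart from logarithms, the rate function of the return probability is non-analytic close to every unperturbed critical time and analytic elsewhere. Up to times of order $|\Delta|^{-1/4}$, again apart from logarithms, each transition is a single cusp whose position is a convergent power series in $\Delta$. For the next-nearest-neighbour coupling we reduce the linear shift of the $n$th critical time to a single integral and find its behaviour at large $n$: a linear drift, together with oscillations that grow as $\sqrt n$.
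\end{abstract}
\maketitle

\section{Introduction}
Experiments with cold atoms and trapped ions can follow an isolated many-body system after a sudden change of its Hamiltonian \cite{polkovnikov,jurcevic}. For a chain of $L$ sites prepared in $\ket{\Psi_0}$, a basic measure of the ensuing dynamics is the return (Loschmidt) amplitude and its rate function,
\begin{equation}
G_L(t)=\bra{\Psi_0}e^{-iHt}\ket{\Psi_0},\qquad l(t)=-\lim_{L\to\infty}\frac1L\ln|G_L(t)|^2 .
\label{rate}
\end{equation}
Heyl et al.\ \cite{heyl13} found that $l(t)$ has periodic cusps when the transverse field Ising chain is quenched across its critical point. These are the dynamical quantum phase transitions. Their derivation relies on the factorisation of $G_L$ over momentum modes, which interactions destroy.

Karrasch and Schuricht \cite{karrasch} observed numerically that the cusps persist in the axial next-nearest-neighbour Ising (ANNNI) chain. Kriel, Karrasch and Kehrein \cite{kriel} calculated the rate function of this model to linear order in the coupling $\Delta$. They extracted the shifts of the critical times by assuming that each cusp is the crossing of two analytic branches, and reported no simple limiting behaviour of these shifts at late times. Andraschko and Sirker \cite{andraschko} related such crossings to the spectrum of a transfer matrix. Heyl \cite{heyl15} argued from a perturbative renormalisation group that weak symmetric perturbations are irrelevant, and Peotta et al.\ \cite{peotta} located the zeros of $G_L$ in interacting chains numerically. On the rigorous side, Wild and Alhambra \cite{wild} showed by a cluster expansion that $\ln G_L$ is analytic at short times for product initial states, a regime which ends before the first transition. We know of no proof that the Ising transitions persist under generic interactions at any nonzero coupling.

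In this paper we give such a proof. It establishes the two-branch structure assumed in Ref.~\onlinecite{kriel}, controls all orders in $\Delta$, and holds on a time interval that grows as a power of $1/|\Delta|$. The main step is to remove the critical mode exactly before expanding in $\Delta$. That mode becomes a matrix product state of bond dimension two, and what remains is a one-dimensional gas of clusters on two backgrounds. This is an elementary instance of the picture used for partition function zeros in Pirogov--Sinai theory \cite{biskup}.

Section \ref{sIsing} recalls the integrable quench. Section \ref{sANNNI} constructs the expansion and arrives at the main result, Theorem \ref{thm}. Section \ref{sShift} evaluates the linear shifts and their late-time behaviour, and section \ref{sConc} concludes. Three technical calculations are placed in the appendices.

\section{Quenches in the Transverse Field Ising Chain}
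\label{sIsing}
Consider
\begin{equation}
H_0(g)=-\sum_{j=1}^L(\sigma^z_j\sigma^z_{j+1}+g\sigma^x_j)
\end{equation}
on a ring with $L$ even. We quench from $g_0\ge0$ to $g_1>0$, with $g_0,g_1\neq1$. As in Refs.~\onlinecite{heyl13,kriel}, the initial state is the ground state of $H_0(g_0)$ in the sector $\prod_j\sigma_j^x=1$.

The Majorana operators $a_j=(\prod_{i<j}\sigma_i^x)\sigma^z_j$ and $b_j=(\prod_{i<j}\sigma_i^x)\sigma^y_j$ satisfy $\sigma^x_j=ia_jb_j$ and $\sigma^z_j\sigma^z_{j+1}=ib_ja_{j+1}$, with antiperiodic boundary conditions in this sector. We write $a_j=L^{-1/2}\sum_ke^{ikj}a_k$ with $e^{ikL}=-1$, and likewise for other fermions. Then
\begin{equation}
H_0(g)=-\frac i2\sum_k\epsilon_k(g)e^{2i\theta_k(g)}a_{-k}b_k,\qquad \epsilon_k(g)e^{2i\theta_k(g)}=2(g-e^{-ik}),
\end{equation}
with $\epsilon_k(g)>0$. The initial state is the vacuum $\ket0$ of the fermions defined by
\begin{equation}
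a_k=\eta_k+\eta^\dag_{-k},\qquad e^{2i\theta_k(g_0)}b_k=i(\eta_k-\eta^\dag_{-k}).
\label{eta}
\end{equation}
In either phase $\epsilon_k$ and $e^{\pm2i\theta_k}$ are periodic and analytic near the real axis. Fix $\kappa_0>0$ so that they are analytic and bounded for $|\im k|\le2\kappa_0$, for both $g_0$ and $g_1$.

From now on $H_0=H_0(g_1)$ and $\epsilon_k=\epsilon_k(g_1)$. Define an even function $m_k$ and an odd function $p_k$ by
\begin{equation}
m_k+ip_k=e^{2i[\theta_k(g_1)-\theta_k(g_0)]}=\frac{4[1+g_0g_1-(g_0+g_1)\cos k+i(g_0-g_1)\sin k]}{\epsilon_k(g_0)\epsilon_k(g_1)} .
\end{equation}
With $P_k=\eta_k^\dag\eta_{-k}^\dag$ we have $H_0=\sum_{k>0}\epsilon_k[m_k(\eta_k^\dag\eta_k+\eta_{-k}^\dag\eta_{-k}-1)+ip_k(P_k^\dag-P_k)]$. This gives the known result \cite{silva,heyl13}
\begin{equation}
e^{-itH_0}\ket0=\prod_{k>0}(f+hP_k)\ket0,\qquad f=\cos\epsilon_kt+im_k\sin\epsilon_kt,\qquad h=-p_k\sin\epsilon_kt .
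\label{free}
\end{equation}

For a quench within one phase $m_k>0$, and $f$ has no real zeros. For a quench across the transition $m_k$ has a simple zero at $k^*\in(0,\pi)$, where $\cos k^*=(1+g_0g_1)/(g_0+g_1)$. Then $f(k^*,t)$ vanishes at the critical times
\begin{equation}
t_n^*=\frac{\pi}{\epsilon_*}\Big(n+\frac12\Big),\qquad n=0,1,2,\ldots
\end{equation}
A subscript $*$ denotes evaluation at $k^*$, and a prime denotes a $k$-derivative. We note that $\epsilon'_*>0$, $m'_*=(g_0+g_1)/|g_0-g_1|$ and $p_*=\sgn(g_0-g_1)$. Furthermore
\begin{equation}
\partial_kf(k^*,t_n^*)=-(-1)^nD_n,\qquad D_n=t_n^*\epsilon'_*-im'_* .
\label{Dn}
\end{equation}

\section{Quenches in the ANNNI Model}
\label{sANNNI}
The state now evolves under
\begin{equation}
H=H_0+\Delta V,\qquad V=\sum_jV_j .
\end{equation}
The ANNNI chain has $V_j=-\sigma^z_j\sigma^z_{j+2}=b_ja_{j+1}b_{j+1}a_{j+2}$. More generally, the $V_j$ may be the translates of any Hermitian operator of finite support that commutes with $\prod_i\sigma_i^x$. Such an operator is a polynomial in the $\sigma^x_i$ and $\sigma_i^z\sigma_{i+1}^z$, and hence a finite sum of even Majorana monomials. Let $d$ be their largest degree, so that $d=4$ for the ANNNI chain.

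Throughout, $c$ and $C$ denote positive constants that depend only on $g_0$, $g_1$ and $V$, and that may change from line to line. Error terms for $L\to\infty$ may also depend on the time scale $T$ defined below, but are uniform in $t$ and $\Delta$ on the stated domains.

\subsection{Isolating the Critical Mode}
A direct expansion in $\Delta$ contains factors $1/f$ and is singular at the critical times. We therefore cover the time axis by two kinds of sets $\mathcal I$, using a small constant $\tau\le1$.
\begin{itemize}
\item A \emph{critical window} is $\mathcal I=[t_n^*-\tau,t_n^*+\tau]$. Here we put $T=t_n^*+2$.
\item A \emph{regular time} is $\mathcal I=\{t_0\}$, where $t_0\ge0$ and $|t_0-t_n^*|\ge\tau/2$ for all $n$. Here we put $T=t_0+2$. For a quench within one phase every time is regular.
\end{itemize}
In both cases $t$ and $\Delta$ may be complex, and we set
\begin{equation}
\Omega=\{t:\operatorname{dist}(t,\mathcal I)<\delta_1/T\},\qquad \kappa=\delta_2/T^2,\qquad \mu=|\Delta|\,T^3(\ln T)^{d/2}.
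\label{scales}
\end{equation}
The constant $\delta_2$ takes one value for critical windows and another for regular times. It is small enough that $\kappa\le\min\{1,\kappa_0/8\}/T$. The expansion parameter will be $\mu$.

\begin{lemma}\label{lem}
The constants $\tau,\delta_1,\delta_2$ can be chosen so that, for $t\in\Omega$,
\begin{equation}
f=Fq,\qquad \frac hf=\varphi+\rho\left[\frac1{1-we^{ik}}-\frac1{1-we^{-ik}}\right],\qquad q=(1-we^{ik})(1-we^{-ik}),
\label{split}
\end{equation}
where $F(k,t)$, $\varphi(k,t)$, $w(t)$ and $\rho(t)$ are analytic in $t$ and have the following properties.

(i) $F$ and $\varphi$ are periodic in $k$ and analytic for $|\im k|\le4\kappa$. In this strip $F$ is even and has no zeros, $\varphi$ is odd, and $\int_{-\pi}^\pi|\varphi(k\pm4i\kappa,t)|^2dk\le C\ln T$.

(ii) At a regular time $w=\rho=0$. In a critical window $|\rho|\le C/T$ and $w=e^{ik_n(t)}$, where $k_n(t)$ is the zero of $f$ with $k_n(t_n^*)=k^*$. It satisfies $|\im k_n|\le\kappa/2$.

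(iii) $\dot k_n(t_n^*)=-\epsilon_*/D_n$. Moreover $|\ddot k_n|\le C/T$ on $\Omega$, and $\im\dot k_n\le-c/T^2$ on $\mathcal I$.
\end{lemma}
The proof is given in Appendix \ref{aLemma}. Since $P_k^2=0$, equations \eqref{free} and \eqref{split} yield
\begin{equation}
e^{-itH_0}\ket0=\Big(\prod_{k>0}F\Big)\mathcal W\ket M,\qquad \mathcal W=e^{\sum_{k>0}\varphi P_k},\qquad \ket M=\prod_{k>0}(q+2i\rho w\sin k\,P_k)\ket0 .
\label{factor}
\end{equation}
We examine the three factors in turn.

Because $F$ is even, it has winding number zero. Thus $\ln F$ is even, periodic and analytic in the strip, and Poisson summation gives
\begin{equation}
\prod_{k>0}F=\lambda_0^L\,[1+O(e^{-3\kappa L})],\qquad \ln\lambda_0=\int_0^\pi\frac{dk}{2\pi}\ln F .
\label{lambda0}
\end{equation}
The operator $\mathcal W$ satisfies $\bra0\mathcal W=\bra0$, commutes with $\eta_k^\dag$, and acts linearly on $\eta_k$:
\begin{equation}
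\mathcal W^{-1}\eta_k\mathcal W=\eta_k+\varphi(k)\eta^\dag_{-k}.
\label{dress}
\end{equation}
The critical mode is contained in $\ket M$. For a set $X=\{x_1<\dots<x_{2r}\}$ of sites, put $\ket X=\eta^\dag_{x_1}\cdots\eta^\dag_{x_{2r}}\ket0$ and $\ell(X)=\sum_{i=1}^r(x_{2i}-x_{2i-1})$. Appendix \ref{aState} shows that
\begin{equation}
\ket M=\sum_{|X|\ \mathrm{even}}\rho^{|X|/2}\left[w^{\ell(X)}+w^{L-\ell(X)}\right]\ket X .
\label{M}
\end{equation}
The sites may be taken from any $L$ consecutive integers, since $\ket M$ is translation invariant. The particles act as domain walls between two backgrounds, which carry weights $1$ and $w$ per site. At a regular time $\ket M=\ket0$, and the second background is to be omitted in what follows.

\subsection{Transition Amplitude}
Insert \eqref{factor} into the Dyson series for $e^{-itH}e^{itH_0}$. The result is
\begin{equation}
G_L=\Big(\prod_{k>0}F\Big)\sum_{r\ge0}(-i\Delta)^r\!\!\int_{0<s_1<\dots<s_r<t}\!\!\!\!d^rs\;\bra0\tilde V(s_1)\cdots\tilde V(s_r)\ket M ,
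\label{dyson}
\end{equation}
where $\tilde V(s)=\mathcal W^{-1}e^{-isH_0}Ve^{isH_0}\mathcal W$. The ordered times lie on the segment from $0$ to $t$.

We first split $\tilde V$ into local terms. Under $H_0$, each Majorana operator evolves into a linear combination of $\eta_k$ and $\eta_{-k}^\dag$. The coefficients are built from $e^{\pm2i\theta_k}$, $\cos\epsilon_ks$ and $\sin\epsilon_ks$, so they are analytic and bounded by $C$ for $|\im k|\le\kappa_0/T$. Conjugation by $\mathcal W$ then adds $\varphi$ times the first coefficient to the second. Hence a Majorana operator at site $x$ becomes
\[
\sum_{y\in\mathbb Z}(\alpha_y\eta_{x+y}+\beta_y\eta^\dag_{x+y}),
\]
with coefficients independent of $L$. Parseval's identity on the shifted contours and Lemma \ref{lem}(i) give
\begin{equation}
\sum_y|\alpha_y|^2e^{2\kappa_0|y|/T}\le C,\qquad \sum_y|\beta_y|^2e^{8\kappa|y|}\le C\ln T .
\end{equation}

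Divide the sum over $y$ into consecutive blocks, of length $\lceil T\rceil$ for the annihilators and $\lceil1/\kappa\rceil$ for the creators, and take $L$ larger than both. By the anticommutation relations, the operator norm of a block equals the $\ell^2$ norm of its coefficients. For a block at distance $y_0$ from the origin this is at most $Ce^{-\kappa_0y_0/T}$ for annihilators, and at most $C(\ln T)^{1/2}e^{-4\kappa y_0}$ for creators.

Let $\omega$ label a monomial of $V_0$ together with a choice of one block for each of its factors. Let $I_\omega\subset\mathbb Z$ be the smallest interval containing the origin and the sites of these blocks. A \emph{vertex} $v=(x,\omega)$ is the translate of this term by $x$. It is an even operator $O_v(s)$ supported in $I_v=x+I_\omega$, and $\tilde V(s)=\sum_vO_v(s)$.

Multiplying the block bounds gives $\|O_v(s)\|\le N_\omega$, uniformly in $s$ and $t$. The length $|I_\omega|$ is at most $C$ plus the sum of the distances and lengths of the chosen blocks. Summing at most $d$ geometric series therefore yields
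\begin{equation}
\sum_\omega N_\omega e^{3\kappa|I_\omega|}\le C(\ln T)^{d/2}.
\label{vertex}
\end{equation}

Next we group the vertices in each term of \eqref{dyson} into \emph{clusters}. Two vertices are linked if their intervals share a site of the ring, and a cluster is a connected component. Either one cluster covers the whole ring, in which case we call the term \emph{winding}, or the clusters cover disjoint arcs $J$ with $|J|<L$.

In the second case, cut the ring at a bond that is internal to no arc. Different clusters are even and have disjoint supports. They therefore commute, and their time-ordered integrals factorise. Only sets $X$ that lie in the arcs, with an even number of points in each, contribute to \eqref{M}. For these sets $\ell(X)=\sum_J\ell(X\cap J)$. The non-winding terms thus sum to
\begin{equation}
\Xi_++w^L\,\Xi_-,\qquad \Xi_\pm=\sum_{\text{disjoint arcs}}\ \prod_Jz_\pm(|J|),
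\label{gas}
\end{equation}
with weights
\begin{equation}
z_\pm(j)=\sum_{r\ge1}(-i\Delta)^r\sum_{v_1,\dots,v_r}\int d^rs\sum_{X}\bra0O_{v_1}(s_1)\cdots O_{v_r}(s_r)\ket X\,\rho^{|X|/2}w^{\pm\ell(X)}.
\label{z}
\end{equation}
Here the integral is time ordered, and the vertices form a single cluster on $\mathbb Z$ whose union is $\{1,\dots,j\}$. The weights do not depend on $L$.

To bound them, observe that $\bra0O_{v_1}\cdots O_{v_r}$ has norm at most $\prod_iN_{\omega_i}$. Its particles lie in the union $Y$ of the annihilator blocks, and $|Y|\le2drT$. Since $|\rho|\le C/T$,
\[
\sum_{X\subset Y}|\rho|^{|X|}=(1+|\rho|)^{|Y|}\le e^{Cr}.
\]
We also have $|w|^{\pm1}\le e^{\kappa/2}$ and $\ell(X)\le j\le\sum_i|I_{\omega_i}|$. By the Cauchy--Schwarz inequality, the sum over $X$ in \eqref{z} is at most $\prod_i(CN_{\omega_i}e^{\kappa|I_{\omega_i}|/2})$ in modulus. The same bound, times two, holds for the matrix element of a winding term, where $L\le\sum_i|I_{\omega_i}|$. The time integral contributes at most $|t|^r/r!$.

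The sum over clusters is controlled by the standard tree argument behind the Koteck\'y--Preiss criterion \cite{kp}, which we spell out. Put
\[
\bar N_\omega=C|\Delta|TN_\omega e^{2\kappa|I_\omega|},\qquad \chi_\omega=(1+\kappa|I_\omega|)/2 .
\]
Equation \eqref{vertex} gives $\sum_\omega\bar N_\omega\chi_\omega e^{\chi_\omega}\le C\mu\kappa$. On the line or on the ring, at most $|I_\omega|+|I_{\omega'}|\le4\chi_\omega\chi_{\omega'}/\kappa$ translates of $I_{\omega'}$ meet $I_\omega$. For $\mu<c$ it follows that
\begin{equation}
\sum_{v'\text{ linked to }v}\bar N_{v'}e^{\chi_{v'}}\le\chi_v .
\end{equation}

Let $\mathcal T_i(v)$ be the sum over labelled trees of linked vertices with root $v$ and height at most $i$. A tree with $r$ further vertices carries the product of their $\bar N$, divided by $r!$. Then $\mathcal T_0=1$ and
\[
\mathcal T_{i+1}(v)=\exp\sum_{v'\text{ linked to }v}\bar N_{v'}\mathcal T_i(v'),
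\]
so $\mathcal T_i(v)\le e^{\chi_v}$ by induction. Every cluster has a spanning tree rooted at $v_1$. Hence the clusters with $v_1$ at a fixed site have total weight
\[
\sum_r\frac1{r!}\sum_{v_1,\dots,v_r}\prod_i\bar N_{v_i}\le\sum_\omega\bar N_\omega e^{\chi_\omega}\le C\mu\kappa .
\]
Each $\bar N$ contains a spare factor $e^{3\kappa|I|/2}$, and so
\begin{equation}
\sum_{j\ge1}|z_\pm(j)|e^{3\kappa j/2}\le C\mu\kappa,\qquad |\text{winding terms}|\le CLe^{-3\kappa L/2}.
\label{zbound}
\end{equation}
The convergence is uniform, so the $z_\pm(j)$ are analytic in $t$ and $\Delta$.

It remains to evaluate $\Xi_\pm$. This is a sum over tilings of the ring by empty sites and arcs, with tile generating function $\Phi_\pm(\xi)=\xi+\sum_jz_\pm(j)\xi^j$. A tile of length $j$ can cover a given site in $j$ ways, and the rest of the ring is then tiled as an interval. Therefore
\begin{equation}
\Xi_\pm=\oint\frac{d\xi}{2\pi i}\,\frac{\xi^{-L}\,\partial_\xi\Phi_\pm}{1-\Phi_\pm}-Lz_\pm(L),
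\end{equation}
where the contour is a small circle around the origin.

On the circle $|\xi|=e^{5\kappa/4}$ we have $|1-\xi|>\kappa$, while $|\Phi_\pm-\xi|\le C\mu\kappa$. By Rouch\'e's theorem, for $\mu<c$ the function $1-\Phi_\pm$ has exactly one zero $\xi_\pm$ inside this circle. The zero is simple and analytic in $(t,\Delta)$, and it obeys $|\xi_\pm-1|\le C\mu\kappa$. Moving the contour out to the circle gives $\Xi_\pm=\xi_\pm^{-L}+O(e^{-5\kappa L/4})$.

We combine this with \eqref{lambda0}, \eqref{gas} and \eqref{zbound}, using $|w|\le e^{\kappa/2}$ and $|\xi_\pm|^{\pm1}\le e^{\kappa/4}$. For $t\in\Omega$ and $\mu<c$ the return amplitude is
\begin{equation}
G_L=\lambda^L\left[1+e^{i\K L}+O(e^{-\kappa L/2})\right],\qquad \lambda=\frac{\lambda_0}{\xi_+},\qquad \K=k_n-i\ln\frac{\xi_+}{\xi_-}.
\label{G}
\end{equation}
The term $e^{i\K L}$ is absent at a regular time. The functions $\lambda\neq0$ and $\K$ are analytic in $(t,\Delta)$ and independent of $L$, and
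\begin{equation}
|\K(t,\Delta)-k_n(t)|\le C\mu/T^2 .
\label{Kbound}
\end{equation}

\subsection{Rate Function}
Now let $t$ and $\Delta$ be real. Exactly at a transition the bracket in \eqref{G} can be arbitrarily small for some $L$, even at $\Delta=0$. At those isolated times we read the limit in \eqref{rate} as the lower limit of $-L^{-1}\ln|G_L|^2$.

\begin{theorem}\label{thm}
Let $g_0\ge0$ and $g_1>0$ differ from $1$, and let $V$ be translation invariant, of finite range and spin-flip symmetric. With $\mu$ as in \eqref{scales}, the following statements hold.

(a) Near a regular time, if $\mu<c$, the rate function $l(\Delta,t)$ exists and is real analytic in both variables.

(b) In the $n$th critical window, if $\mu<c$,
\begin{equation}
l(\Delta,t)=-2\ln|\lambda|+2\min\{0,\im\K\}.
\label{l}
\end{equation}
As a function of $t$ this has at least one, and only finitely many, non-analytic points in the window. All of them lie within $C\mu$ of $t_n^*$.

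(c) If $\mu<c/T$ there is exactly one such point, $t^*_{n,\Delta}$. It is given by a power series in $\Delta$ that converges for $|\Delta|<cT^{-4}(\ln T)^{-d/2}$. At this time $\partial_tl$ jumps by the nonzero amount
\begin{equation}
2\,\partial_t\im\K=-\frac{2\epsilon_*m'_*}{(t_n^*\epsilon'_*)^2+m_*'^2}\,[1+O(\mu T)] .
\label{jump}
\end{equation}
\end{theorem}

\emph{Proof.} Part (a) follows directly from \eqref{G}, as does \eqref{l} wherever $\im\K\ne0$. If $\K$ is real, then $e^{i\K L}$ tends to $1$ along a subsequence of even $L$, so \eqref{l} holds for the lower limit.

By Lemma \ref{lem}(iii), $\im k_n(t)$ has the sign of $t_n^*-t$ and modulus at least $c|t-t_n^*|/T^2$. By \eqref{Kbound}, $\im\K$ has the same sign whenever $|t-t_n^*|>C\mu$, which includes both ends of the window. The real analytic function $\im\K$ therefore has finitely many zeros and changes sign at least once. At a sign change, $\min\{0,\im\K\}$ vanishes identically on one side only and cannot be analytic. This proves (b).

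For (c), continue $\im\K$ to complex arguments as
\[
\mathcal J(t,\Delta)=\frac1{2i}\left[\K(t,\Delta)-\overline{\K(\bar t,\bar\Delta)}\right].
\]
Lemma \ref{lem}(iii) and \eqref{Kbound} give
\begin{equation}
\mathcal J=-\frac{\epsilon_*m'_*}{|D_n|^2}(t-t_n^*)+O\Big(\frac{|t-t_n^*|^2}{T}\Big)+O\Big(\frac\mu{T^2}\Big),
\end{equation}
where $cT\le|D_n|\le CT$. Take the circle $|t-t_n^*|=c'/T$ with a small constant $c'$. For $\mu<c/T$ the first term dominates on this circle, so $\mathcal J$ has exactly one zero inside it. This zero is analytic in $\Delta$, and by symmetry it is real for real $\Delta$. By (b), the window contains no other real zero.

Finally, Cauchy's estimate on a disc of radius $c'/T$ gives $|\partial_t(\K-k_n)|\le C\mu/T$ at $t^*_{n,\Delta}$. Lemma \ref{lem}(iii) gives $|\dot k_n(t^*_{n,\Delta})-\dot k_n(t^*_n)|\le C\mu/T$. Together these imply \eqref{jump}. $\square$

Since $\mu$ increases with $T$, the single condition $\mu<c$ at $T=t_{\max}+3$ covers the whole interval $[0,t_{\max}]$. On that interval a quench across the critical point produces a transition near every $t_n^*$, while a quench within one phase produces none.

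\section{Analysis of Non-analyticities}
\label{sShift}
We now specialise to the ANNNI chain and write $t^*_{n,\Delta}=t_n^*+\Delta\tilde t^*_n+O(\Delta^2)$. In Ref.~\onlinecite{kriel}, $\tilde t_n^*$ was obtained from one-sided limits of a singular double integral. Theorem \ref{thm} justifies that procedure and also allows the limits to be taken explicitly.

\subsection{Linear Order Shifts}
Let $\lambda_+=\lambda$ and $\lambda_-=\lambda e^{i\K}$. For real $t$ in the window, $\lambda_+$ dominates \eqref{G} if $t<t_n^*$, and $\lambda_-$ dominates if $t>t_n^*$. At fixed $t\neq t_n^*$ this holds uniformly for small complex $\Delta$, so we may differentiate under the limit $L\to\infty$. For the dominant branch,
\begin{equation}
\partial_\Delta\ln\lambda_\pm\big|_{\Delta=0}=i\int_0^tds\,\lim_{L\to\infty}\ave{\sigma_0^z\sigma_2^z},\qquad \ave{O}=\frac{\bra0e^{-isH_0}Oe^{-i(t-s)H_0}\ket0}{\bra0e^{-itH_0}\ket0}.
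\label{first}
\end{equation}

Define fermions $\gamma_k$ by \eqref{eta} with $g_1$ in place of $g_0$. Introduce pseudospins $\Sigma_k^z=1-\gamma_k^\dag\gamma_k-\gamma^\dag_{-k}\gamma_{-k}$ and $\Sigma^x_k+i\Sigma_k^y=2\gamma_{-k}\gamma_k$. Then $H_0=-\sum_{k>0}\epsilon_k\Sigma^z_k$, and the initial state has Bloch vector $(0,-p_k,m_k)$. With $\bar s=t-2s$, the averages $S_k^\alpha=\ave{\Sigma_k^\alpha}$ are
\begin{equation}
S^x_k=-\frac{p_k\sin\epsilon_k\bar s}f,\qquad S^y_k=-\frac{p_k\cos\epsilon_k\bar s}f,\qquad S^z_k=\frac{m_k\cos\epsilon_kt+i\sin\epsilon_kt}f .
\end{equation}
Writing $\theta_k=\theta_k(g_1)$, the contractions are
\[
\ave{a_{-k}a_k}=1+S_k^x,\qquad \ave{b_{-k}b_k}=1-S_k^x,\qquad \ave{ia_{-k}b_k}=e^{-2i\theta_k}(S^z_k-iS_k^y).
\]

Both states in \eqref{first} are Gaussian, so Wick's theorem applies \cite{balian}. In the thermodynamic limit it gives
\[
\ave{\sigma^z_0\sigma_2^z}=\Gamma_1^2-\Gamma_0\Gamma_2+\Big(\int\frac{dk}{2\pi}\sin k\,S_k^x\Big)^2,\qquad \Gamma_r=\ave{ib_0a_r}=-\int\frac{dk}{2\pi}e^{-i(kr+2\theta_k)}(S^z_k-iS_k^y).
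\]
After symmetrisation this becomes $\iint\frac{dk\,dk'}{(2\pi)^2}E(k,k')$, with
\begin{equation}
E=2K_2(S^z_kS^z_{k'}-S^y_kS^y_{k'})-2K_1(S^z_kS^y_{k'}+S^y_kS^z_{k'})+\sin k\sin k'\,S^x_kS^x_{k'} .
\end{equation}
Here $K_2+iK_1=e^{i(k+k'+2\theta_k+2\theta_{k'})}\sin^2[(k-k')/2]$ for real momenta. These are the kernels of Ref.~\onlinecite{kriel}.

Both sides of \eqref{first} continue analytically to $t=t_n^*$, provided the momentum contours avoid the poles at $\pm k_n(t)$. For $\lambda_+$ the contour $\mathcal C_+$ passes below $k^*$ and above $-k^*$. For $\lambda_-$ the contour $\mathcal C_-$ does the opposite.

Since $E$ is symmetric, the difference of the two double integrals equals $\int_{\mathcal C_+-\mathcal C_-}\int_{\mathcal C_++\mathcal C_-}$. The inner integral is twice a principal value and is even in the outer momentum. Hence, at $t=t_n^*$,
\begin{equation}
\partial_\Delta\K\big|_{\Delta=0}=-4i\int_0^tds\ \operatorname*{Res}_{k'=k^*}\PV\int_{-\pi}^\pi\frac{dk}{2\pi}E(k',k)\equiv-\frac{\epsilon_*}{D_n}\Theta_n .
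\label{Kone}
\end{equation}
By \eqref{Dn}, the residues of $(S^x,S^y,S^z)$ are $\big((-1)^np_*\sin\epsilon_*\bar s,\ (-1)^np_*\cos\epsilon_*\bar s,\ -i\big)/D_n$. The required time integrals are $\int_0^tds\cos\epsilon_k\bar s=\sin(\epsilon_kt)/\epsilon_k$ and
\[
\int_0^tds\,\big(\cos\epsilon_*\bar s\cos\epsilon_k\bar s,\ \sin\epsilon_*\bar s\sin\epsilon_k\bar s\big)=-\frac{(-1)^n\cos\epsilon_kt}{\epsilon_k^2-\epsilon_*^2}\,(\epsilon_*,\ \epsilon_k).
\]
We then use the identities $p_k^2\cos(\epsilon_kt)/f=1-m_kS_k^z$ and $ip_k^2\sin(\epsilon_kt)/f=S^z_k-m_k$, and fold the integral onto $[0,\pi]$. With $K_j^\pm(k)=[K_j(k^*,k)\pm K_j(k^*,-k)]/2$ this gives
\begin{equation}
\Theta_n=\frac8{\pi\epsilon_*}\PV\int_0^\pi dk\,\Big[(t_n^*K_2^++iR_1)S^z_k+iR_0\Big].
\label{Theta}
\end{equation}
The functions $R_0$ and $R_1$ are real and independent of $n$:
\begin{gather}
R_0=Q+\frac{m_kK_1^-}{p_k\epsilon_k},\qquad R_1=-m_kQ-\frac{K_1^-}{p_k\epsilon_k}-\frac{p_*K_1^+}{\epsilon_*},\\
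Q=\frac{p_*\,(\epsilon_k\sin k^*\sin k-2\epsilon_*K_2^-)}{2p_k(\epsilon_k^2-\epsilon_*^2)} .
\end{gather}
The zeros of $p_k$ at $0$ and $\pi$ are cancelled by the odd numerators, and the zero of $m_k$ cancels the pole of $Q$. Thus $R_1$ and $K_2^+$ are even, periodic and real analytic, while $R_0$ has a simple pole at $k^*$.

To linear order $\K=k^*-(\epsilon_*/D_n)(t-t_n^*+\Delta\Theta_n)$. The condition $\im\K=0$ therefore gives
\begin{equation}
\tilde t_n^*=-\re\Theta_n-\frac{t_n^*\epsilon'_*}{m'_*}\im\Theta_n .
\label{shift}
\end{equation}

As a check on signs and prefactors we evaluated \eqref{Theta} by hand for $g_0=1.3$, $g_1=0.2$ and $n=0$, subtracting the pole and using the trapezoidal rule with step $\pi/8$. This gives $\Theta_0\approx1.85+0.12i$ and $\tilde t^*_0\approx-1.87$. Table I of Ref.~\onlinecite{kriel} lists $-1.870$ from perturbation theory and $-1.866$ from the density matrix renormalisation group at $\Delta=0.001$.

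\subsection{Late Times}
At late times $S_k^z$ oscillates rapidly about $\sgn m_k$. Appendix \ref{aLate} shows that, for even, periodic, real analytic $u$ and $t=t_n^*\to\infty$,
\begin{equation}
\PV\int_0^\pi\!dk\,u\,(S_k^z-\sgn m_k)=\frac{\sqrt\pi}{8t^{3/2}}\left[\frac{u(0)p_0'^2}{|\epsilon_0''|^{3/2}}e^{i(2\epsilon_0t+\frac{3\pi}4)}-\frac{u(\pi)p_\pi'^2}{|\epsilon_\pi''|^{3/2}}e^{-i(2\epsilon_\pi t-\frac{3\pi}4)}\right]+O(t^{-2}).
\label{stat}
\end{equation}
The subscripts $0$ and $\pi$ denote the momentum. We apply this with $u=K_2^+$ and $u=R_1$. In \eqref{shift} the imaginary part of the first of these integrals is multiplied by $t^2$, so its oscillations are amplified. The result is
\begin{equation}
\tilde t_n^*=A\,t_n^*-\sqrt{t_n^*}\left[B_0\sin\Big(2\epsilon_0t_n^*+\frac{3\pi}4\Big)+B_\pi\sin\Big(2\epsilon_\pi t_n^*-\frac{3\pi}4\Big)\right]+O(1),
\label{late}
\end{equation}
where
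\begin{align}
A&=-\frac8{\pi\epsilon_*}\PV\int_0^\pi dk\left[K_2^+\sgn m_k+\frac{\epsilon_*'}{m_*'}\,(R_1\sgn m_k+R_0)\right],\\
B_\nu&=\frac{\epsilon_*'}{\sqrt\pi\,m_*'\epsilon_*}\,\frac{K_2(k^*,\nu)\,p_\nu'^2}{|\epsilon_\nu''|^{3/2}},\qquad\nu=0,\pi .
\end{align}

The ratio $\tilde t_n^*/t_n^*$ therefore converges to $A$. The departure from periodicity is governed by the two band edges. Both amplitudes are proportional to
\[
\cos(k^*+2\theta_{k^*})=\frac{2g_0(g_1^2-1)}{(g_0+g_1)\epsilon_*},
\]
and they vanish only for $g_0=0$. For the quench from $g_0=1.3$ to $g_1=0.2$ one has $\epsilon_0/\epsilon_*\approx0.95$. The first sine then varies slowly with $n$, with a period of about twenty. Such a growing oscillation would obscure the limit over the range $n\le40$ examined in Ref.~\onlinecite{kriel}.

\section{Conclusions}
\label{sConc}
We have proved that the dynamical quantum phase transitions of the Ising chain persist under every sufficiently weak, symmetric, translation invariant perturbation of finite range. The return amplitude is a sum of two exponentials up to an exponentially small error, and the transitions occur where their moduli cross. For the ANNNI chain the transitions exist while $|\Delta|T^3\ln^2T$ is small. They are single cusps with convergent perturbation series while $|\Delta|T^4\ln^2T$ is small. Their linear shifts are given by \eqref{shift} and, at late times, by \eqref{late}.

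We have not computed the constants in Theorem \ref{thm}, and we do not claim that the exponents are optimal. The limit $t\to\infty$ at fixed $\Delta$ remains open, and \eqref{late} concerns only the linear coefficient. The proof does not cover symmetry breaking perturbations or interacting initial Hamiltonians. It is also specific to the ring, since open boundaries can change the rate function even for free fermions \cite{lin}.

\appendix
\section{Proof of Lemma \ref{lem}}
\label{aLemma}
Suppose $|\im k|\le\kappa_0/T$, $|t|\le2T$ and $|\im t|\le1$. Then $\im(\epsilon_kt)$ is bounded, so
\begin{equation}
|h|\le C,\qquad|\partial_k^i\partial_t^jf|\le CT^i\quad(i+j\le2).
\label{der}
\end{equation}
For real arguments, $|f|^2=\cos^2\epsilon_kt+m_k^2\sin^2\epsilon_kt$, and hence
\begin{equation}
|f|\ge\max\{|m_k|,|\cos\epsilon_kt|\}.
\label{low}
\end{equation}
For a quench within one phase $|m_k|\ge c$, and the lemma follows from \eqref{der} with $F=f$ and $\varphi=h/f$. Otherwise $|m_k|\ge c|k-k^*|$ on $[0,\pi]$. By evenness it suffices to consider $0\le\re k\le\pi$. The constants are chosen in the following order: an auxiliary $\delta$, then $\delta_2$ for the windows, then $\tau$, then $\delta_2$ for regular times, and finally $\delta_1\le\tau$.

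\emph{Near the critical mode.} Let $|k-k^*|\le2\delta/T$ and $|t-t_n^*|<2\tau$. By \eqref{der}, $\partial_kf$ differs from the value \eqref{Dn} by at most $C(\delta+\tau)T$. This is below $|D_n|/2$ for small $\delta$ and $\tau$, so
\[
|f(k,t)-f(k',t)|\ge cT|k-k'|
\]
on this disc. Also $|f(k,t)-f(k,t_n^*)|\le C\tau$. For $\tau\le c\delta$, Rouch\'e's theorem gives exactly one zero $k_n(t)$ in the disc. It is analytic in $t$ and satisfies
\begin{equation}
|k_n-k^*|\le C\tau/T,\qquad|\dot k_n|\le C/T,\qquad|f(k,t)|\ge cT|k-k_n| .
\label{zero}
\end{equation}
Cauchy's estimate then gives $|\ddot k_n|\le C/T$ on $\Omega$.

At $k=k_n$ the equation $f=0$ reads $\epsilon_kt=\pi(n+\frac12)+i\operatorname{artanh}m_k$. For real $t$ its imaginary part gives $t|\im\epsilon_{k_n}|\le C\tau/T$. Since $\epsilon'_*\neq0$ and $t\ge cT$, we obtain $|\im k_n|\le C\tau/T^2$, with $C$ independent of $\tau$. Small $\tau$ and $\delta_1$ now ensure that $|\im k_n|\le\kappa/2$ on $\Omega$.

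Differentiating the same equation gives
\begin{equation}
-\frac1{\dot k_n}=\frac{t\epsilon'_k}{\epsilon_k}-\frac{im'_k}{(1-m_k^2)\epsilon_k}\qquad(k=k_n).
\end{equation}
For real $t$ the right-hand side has modulus at most $CT$ and imaginary part $-m'_*/\epsilon_*+O(\tau)$. This proves (iii).

Set $\rho=-ih/\partial_kf$, evaluated at $k_n$, so that $|\rho|\le C/T$. With this choice the subtraction in \eqref{split} cancels the pole of $h/f$ at $k_n$. By oddness it also cancels the pole at $-k_n$. This proves (ii).

\emph{Away from the critical mode.} Let $t_0\in\mathcal I$ and $x\in[0,\pi]$. In a critical window assume in addition that $|x-k^*|\ge\delta/T$. Then $|f(x,t_0)|\ge c/T$. In a window this follows at once from \eqref{low}. At a regular time it follows from \eqref{low} and $|\cos\epsilon_xt_0|\ge c\tau-CT|x-k^*|$.

For $|y|\le4\kappa$ and $|t-t_0|<\delta_1/T$, \eqref{der} gives
\begin{equation}
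|f(x+iy,t)-f(x,t_0)|\le C(\delta_1+\delta_2)/T\le\tfrac12|f(x,t_0)|
\label{compare}
\end{equation}
once $\delta_1$ and $\delta_2$ are small. For the windows we also take $4\kappa\le\delta/T$, so that the two regions cover the strip. Thus $f$ has no zeros in the strip other than the simple zeros $\pm k_n$ in a critical window. Consequently $F$ and $\varphi$ are analytic there, and $F\neq0$.

\emph{The integral bound.} On the lines $\im k=\pm4\kappa$ the distance to $\pm k_n$ is at least $3\kappa$. The subtracted terms in \eqref{split} therefore contribute at most $C/(T^2\kappa)\le C$ to $\int|\varphi|^2$. By \eqref{zero}, the same bound holds for the part of $h/f$ with $|\re k-k^*|\le\delta/T$.

By \eqref{low} and \eqref{compare}, the remainder is at most
\[
C\int_0^\pi\frac{dx}{(x-k^*)^2+T^{-2}+\cos^2\epsilon_xt_0}.
\]
This is bounded for $t_0\le1$, and the part outside a fixed neighbourhood of $k^*$ is bounded for all $t_0$. Inside that neighbourhood, substitute $v=t_0(\epsilon_x-\epsilon_*)$ and divide the range into intervals of length $\pi$. Since $\int_0^\pi dv/(a^2+\cos^2v)\le\pi/a$, the $j$th interval from the origin contributes at most $(C/T)\cdot T/(1+j)$. There are at most $CT$ intervals, so the sum is at most $C\ln T$. This proves (i). $\square$

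\section{The state $\ket M$}
\label{aState}
Equation \eqref{M} is a case of the Pfaffian formula for boundary spin correlations of a planar Ising model \cite{gbk}, here a classical ring. We give a direct proof. Both sides are polynomials in $w$, so we may assume $1+w^L\ne0$.

Summing geometric series over the momenta gives $\prod_{k>0}q=1+w^L$ and
\[
\ket M=(1+w^L)\exp\Big(\sum_{x<y}\Pi_{xy}\eta_x^\dag\eta_y^\dag\Big)\ket0,\qquad \Pi_{xy}=\rho\,\frac{w^{y-x}+w^{L-(y-x)}}{1+w^L}.
\]
The coefficient of $\ket X$ is $1+w^L$ times the Pfaffian of $\Pi$ restricted to $X$. We expand the Pfaffian along its first row and use induction on $|X|=2r$. It then suffices to show that
\begin{equation}
\sum_{j=2}^{2r}(-1)^j(w^{d_j}+w^{L-d_j})(w^{\ell_j}+w^{L-\ell_j})=(1+w^L)(w^\ell+w^{L-\ell}),
\label{pf}
\end{equation}
where $d_j=x_j-x_1$, $\ell_j=\ell(X\setminus\{x_1,x_j\})$ and $\ell=\ell(X)$.

Let $o_j$ and $e_j$ be the sums of the gaps $x_{i+1}-x_i$ over odd and even $i<j$, respectively. Then $d_j=o_j+e_j$ and $\ell_j=\ell-o_j+e_j$. The $j$th product in \eqref{pf} is therefore
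\[
(w^{\ell+2e_j}+w^{2L-\ell-2e_j})+(w^{L-\ell+2o_j}+w^{L+\ell-2o_j}).
\]
Since $e_3=e_4$, $e_5=e_6$ and so on, the first bracket cancels in pairs except at $j=2$, where $e_2=0$. Since $o_2=o_3$, $o_4=o_5$ and so on, the second bracket cancels in pairs except at $j=2r$, where $o_{2r}=\ell$. The four remaining terms give \eqref{pf}.

\section{Late-time asymptotics}
\label{aLate}
Let $t=t_n^*$ and define
\[
y(k)=\ln\frac{1-m_k}{1+m_k}-2it(\epsilon_k-\epsilon_*).
\]
Then $S_k^z=(1+e^y)/(1-e^y)$. For $k\gtrless k^*$ we have $\re y\lessgtr0$, so that
\[
S_k^z-\sgn m_k=\pm2\sum_{j\ge1}e^{\pm jy}.
\]
Use a fixed smooth partition of unity to split $u=u_1+u_2$. Here $u_1$ is supported in $(0,\pi)$, and $u_2$ vanishes near $k^*$.

On the support of $u_1$, the function $1/y'$ and its first two derivatives are $O(1/t)$. Remove the interval $(k^*-\varepsilon,k^*+\varepsilon)$ and integrate each term by parts. The boundary terms sum to
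\[
\frac{2u_1}{y'}\ln(1-e^{y})\Big|_{k^*+\varepsilon}-\frac{2u_1}{y'}\ln(1-e^{-y})\Big|_{k^*-\varepsilon}.
\]
This tends to zero as $\varepsilon\to0$, because $y$ has a simple zero at $k^*$. A second integration by parts bounds what remains of the $j$th term by $C/(jt)^2$. Hence $u_1$ contributes $O(t^{-2})$.

On the support of $u_2$, the $j$th term is an oscillatory integral with phase $\mp2jt\epsilon_k$. Its amplitude, together with any fixed number of derivatives, decays exponentially in $j$. The only stationary points are $\nu=0$ and $\nu=\pi$. They are non-degenerate, and the amplitude is even about them and vanishes as $(k-\nu)^{2j}$. By stationary phase, the terms with $j\ge2$ sum to $O(t^{-5/2})$.

The $j=1$ term behaves as
\[
\tfrac12u(0)\,p_0'^2\,k^2e^{2i\epsilon_kt}\quad\text{near }0,\qquad -\tfrac12u(\pi)\,p_\pi'^2\,(k-\pi)^2e^{-2i\epsilon_kt}\quad\text{near }\pi .
\]
We have $\epsilon_0''>0>\epsilon''_\pi$, and the oscillatory integral $\int_0^\infty x^2e^{iax^2}dx$ equals $\frac{\sqrt\pi}4a^{-3/2}e^{3\pi i/4}$ for $a>0$. These give the two displayed terms in \eqref{stat}, with an error $O(t^{-5/2})$.

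\end{document}
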